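\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IM}{Im}

\title{Norms of Roots of Trinomials via a Sign Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s$ and $t$ be coprime. Theobald and de Wolff showed that the set of
trinomials $z^{s+t}+pz^t+q$ whose $j$-th and $(j+1)$-st smallest roots have the
same norm deformation retracts to the torus knot $K(s+t,s)$. So does its
complement, unless $j=t$, when the complement has fundamental group $\Z^2$. We
give a short, self-contained proof. After the roots are raised to the power
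$s+t$ and rescaled, roots of equal norm become complex conjugates, and one sign
decides their position. The only tool from complex analysis is Rouch\'e's
theorem.
\end{abstract}

\maketitle

\section{Introduction}

How the roots of a \emph{trinomial}
\begin{equation}\label{eq:f}
  f \ = \ z^{s+t}+pz^t+q, \qquad p,q\in\C^*,
\end{equation}
depend on its coefficients has been studied since the nineteenth century. We fix
coprime positive integers $s,t$ and put $n=s+t$ and $A=\{0,t,n\}$. The
trinomials \eqref{eq:f} form the space $T_A=(\C^*)^2$. List the roots of $f$ with
multiplicity so that $|a_1|\le\dots\le|a_n|$, and set
\[
  U_j^A \ = \ \{f\in T_A \ : \ |a_j|<|a_{j+1}|\}, \qquad 1\le j\le n-1 .
\]
Two questions arise.
\begin{enumerate}
\item[(A)] Which condition on $p$ and $q$ expresses that $|a_j|=|a_{j+1}|$?
\item[(B)] What is the topology of $U_j^A$ and of
  $(U_j^A)^c=T_A\setminus U_j^A$?
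\end{enumerate}

Theobald and de Wolff \cite{TdW} answered both. Their main result, Theorems 5.6
and 5.8 of \cite{TdW}, is the answer to (B). For $j\ne t$, both $U_j^A$ and
$(U_j^A)^c$ deformation retract to a torus knot $K(n,s)$. The set $(U_t^A)^c$
deformation retracts to the zero set of the discriminant, which in turn retracts
to such a knot. Finally, $U_t^A$ is connected with fundamental group $\Z^2$.

In this article we reprove all of these statements
(Theorems \ref{thm:generic} and \ref{thm:middle}) by a shorter route. The numbers
$-a_i^n/q$ are the roots of
\[
  g(u) \ = \ (1-u)^n-cu^t, \qquad\text{where}\quad c \ = \ \frac{p^n}{(-q)^s}.
\]
Roots of $g$ with the same distance from $0$ also have the same distance from
$1$. Hence two such roots are conjugate, and $c$ is real. For real $c$, the sign
of $g(r)g(-r)$ is the parity of the number of roots in the disk $|u|<r$, and it
can be read off from the formula for $g$. This answers (A): the set $(U_j^A)^c$
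is given by the condition that $c$ lies on a ray or, for $j=t$, on a segment
(Theorem \ref{thm:criterion}). Since $c$ is one of two global coordinates on
$T_A$, question (B) becomes a question about a slit plane.

Section \ref{sec:prelim} fixes conventions and Section \ref{sec:classical}
discusses earlier work. The whole proof is contained in Sections \ref{sec:local}
and \ref{sec:topology}, which treat (A) and (B) respectively.
Section \ref{sec:final} records two by-products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting roots}
Roots are always counted with multiplicity. We use Rouch\'e's theorem in the
following form. If $F,G$ are polynomials with $|G|<|F|$ on the circle $|u|=r$,
then $F+G$ has no root on this circle, and $F+G$ and $F$ have the same number of
roots in the disk $|u|<r$.

\subsection{Torus knots}
The standard torus knot $K(n,s)$ is the curve
$\{(\lambda^s,\lambda^n):\lambda\in S^1\}$ on the torus $S^1\times S^1\subset
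T_A$. By a \emph{torus knot $K(n,s)$ in $T_A$} we mean a translate of this curve
by an element of the group $(\C^*)^2$. As the group is path connected, every
translate is ambient isotopic to the standard knot. All our deformation
retractions fix their targets pointwise. In \cite[Theorem 5.6]{TdW} a set is
called isotopic to $K(n,s)$ when it deformation retracts to such a curve; see the
abstract of \cite{TdW} and the proof of that theorem.

We write $\cV(D)\subset T_A$ for the zero set of the discriminant, that is, the
set of trinomials with a multiple root.

\section{Classical results and recent developments}\label{sec:classical}

In 1908 Bohl \cite{Bohl} counted the roots of $f$ in a disk $|z|<v$. If one of
$v^n$, $|p|v^t$, $|q|$ exceeds the sum of the other two, the count is a case of
Pellet's theorem (see \cite{Marden}). Otherwise these numbers are the sides of a
triangle, and Bohl's formula counts the integers in an interval determined by its
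angles. Around 1930 Egerv\'ary related roots of equal norm to trinomials that
become real after a rotation; see the survey \cite{Szabo}.

The proof in \cite{TdW} starts from Bohl's formula. It continues with an analysis
of degenerate triangles, of real roots and of double roots, and arrives at a
union of rays in each slice of $T_A$ with fixed $q$. The knots are then assembled
from paths that join the slices, and $\pi_1(U_t^A)$ is computed separately. This
is the only proof of the full theorem known to us. Theorem \ref{thm:criterion}
below is equivalent to \cite[Theorem 4.9 and Corollary 4.13]{TdW}, and
Lemma \ref{lem:pair} contains \cite[Proposition 4.3]{TdW}. We use none of these
results.

Special cases of question (A) also occur in other settings. For $j=t$ the slice
is the star that Schmidt and Spitzer \cite{SS} found as a limit of Toeplitz
spectra. For $t=1$ and $j=1$ the segment appears in Tran's work on three-term
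recurrences; see \cite{BNS}. Among later papers, \cite{BMN} and \cite{CFJ} study
trinomials with a root of prescribed norm (we have not compared our argument with
their full texts). The paper \cite{BCN} adapts Section 4 of \cite{TdW} to
harmonic trinomials, using versions of the theorems of Bohl and Egerv\'ary.

Several of our ingredients are well known. The invariant $p^n/q^s$ is classical,
as are monomial coordinates on $(\C^*)^2$. Forming a polynomial whose roots are
powers of given roots is the device of Dandelin and Graeffe. Viewing the two
nonconstant terms of a trinomial as coordinates on a line is standard; see, e.g.,
\cite[Section 3.1]{EL}. The observation that equal norms force conjugate roots
is used by Ma\~nas \cite{Manas} for Toeplitz symbols with negative zeros. Our
contribution is to combine these with the sign count in
Lemma \ref{lem:count}\,(3), which removes the need for Bohl's formula.

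\section{The Local Structure: Roots of Equal Norm}\label{sec:local}

Fix $f\in T_A$, and let $c=c(p,q)=p^n/(-q)^s\in\C^*$ and $u_i=-a_i^n/q$. Then
$|u_1|\le\dots\le|u_n|$, and $f\in U_j^A$ if and only if $|u_j|<|u_{j+1}|$.

\begin{lemma}\label{lem:power}
The polynomial $g(u)=(1-u)^n-cu^t$ equals $\prod_{i=1}^n(u_i-u)$.
\end{lemma}

\begin{proof}
Let $\omega$ run through the $n$-th roots of unity. Since $\gcd(t,n)=1$, so does
$\omega^t$. Computing $\prod_\omega f(\omega z)$ once from the coefficients and
once from the roots gives
\[
  (z^n+q)^n-(-p)^nz^{nt} \ = \ \prod_{i=1}^n(z^n-a_i^n).
\]
Substitute $z^n=-qu$ and divide by $q^n$.
\end{proof}

Neither $0$ nor $1$ is a root of $g$. So the $u_i$ are the solutions of $h(u)=c$,
with the same multiplicities, where
\begin{equation}\label{eq:h}
  h(u) \ = \ \frac{(1-u)^n}{u^t}, \qquad
  h'(u) \ = \ -\frac{(t+su)(1-u)^{n-1}}{u^{t+1}} .
\end{equation}
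On $\R_{>0}$ the function $|h(-r)|=(1+r)^n/r^t$ tends to infinity at both ends,
and its only critical point is $r=t/s$. Hence
\begin{equation}\label{eq:kappa}
  \kappa \ := \ \min_{r>0}\frac{(1+r)^n}{r^t} \ = \ |h(-t/s)|
  \ = \ \frac{n^n}{s^st^t}.
\end{equation}
Let $N(r)$ denote the number of roots of $g$ in the disk $|u|<r$.

\begin{lemma}\label{lem:count}
Let $r>0$.
\begin{enumerate}
\item If $|c|r^t<|1-r|^n$, then $N(r)\in\{0,n\}$.
\item If $|c|r^t>(1+r)^n$, then $|u_t|<r<|u_{t+1}|$.
\item If $|1-r|^n\le|c|r^t\le(1+r)^n$, the number $c$ is real, and no root of $g$
  has norm $r$, then $(-1)^{N(r)}c<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle $|u|=r$ we have $|1-r|\le|1-u|\le1+r$. Thus (1) and (2) follow from
Rouch\'e's theorem, with dominating term $(1-u)^n$ and $-cu^t$ respectively.

In (3), the two inequalities give $c\,g(r)\le0$ and $g(-r)\ge0$. Neither value is
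zero, so $c\,g(r)g(-r)<0$. On the other hand,
\[
  g(r)g(-r) \ = \ \prod_{i=1}^n(u_i^2-r^2).
\]
A pair of nonreal conjugate roots contributes a positive factor to this product
and an even number to $N(r)$. A real root contributes a negative factor exactly
when it is counted by $N(r)$. So the product has sign $(-1)^{N(r)}$.
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that $|u_j|=|u_{j+1}|=\rho$. Then $c$ is real, no $u_i$ with
$i\ne j,j+1$ has norm $\rho$, and $u_j$ is either nonreal or equal to $-t/s$.
\end{lemma}

\begin{proof}
Every root of norm $\rho$ satisfies $|1-u|^n=|c|\rho^t$. It therefore lies on two
fixed circles with centers $0$ and $1$, and these meet only in $u_j$ and
$\overline{u_j}$. By \eqref{eq:h}, the only possible multiple root is $-t/s$, and
its multiplicity is at most two. So the roots of norm $\rho$ are either two
simple nonreal conjugates or the double root $-t/s$. In both cases
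$c=h(u_j)=h(\overline{u_j})=\overline{c}$.
\end{proof}

We can now answer question (A). Define subsets of $\C^*$ by
\[
  S_j \ = \ (-1)^j\cdot(0,\infty) \quad\text{for } j\ne t, \qquad\qquad
  S_t \ = \ (-1)^t\cdot(0,\kappa].
\]

\begin{thm}\label{thm:criterion}
For $1\le j\le n-1$ we have $|a_j|=|a_{j+1}|$ if and only if $c\in S_j$.
\end{thm}

\begin{proof}
Let $c\in S_j$, and suppose that there is an $r$ with $|u_j|<r<|u_{j+1}|$. Then
$N(r)=j$, and one of the three cases of Lemma \ref{lem:count} applies. Case (1)
contradicts $0<j<n$. Case (2) gives $j=t$ and $|c|>\kappa$, and case (3) gives
$(-1)^jc<0$. Both contradict $c\in S_j$. Hence $|u_j|=|u_{j+1}|$.

Conversely, let $|u_j|=|u_{j+1}|=\rho$. By Lemma \ref{lem:pair}, $c$ is real and
$N(r)=j-1$ for all $r$ slightly smaller than $\rho$. We claim that such $r$ also
satisfy
\[
  |1-r|^n \ \le \ |c|r^t \ \le \ (1+r)^n .
\]
Recall that $|c|\rho^t=|1-u_j|^n$. As $u_j$ is not a positive real number, the
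left inequality is strict at $r=\rho$, so it holds nearby. If $u_j$ is nonreal,
the same is true of the right inequality. Otherwise $u_j=-t/s$ and $|c|=\kappa$,
and the right inequality holds for all $r$ by \eqref{eq:kappa}. This proves the
claim, and Lemma \ref{lem:count}\,(3) yields $(-1)^jc>0$. Finally, if $j=t$ then
$|c|\le\kappa$, since otherwise Lemma \ref{lem:count}\,(2) with $r=t/s$ would
give $|u_t|<|u_{t+1}|$.
\end{proof}

\begin{exa}
Let $f=z^5+pz^2+1$, so that $c=-p^5$ and $\kappa=3125/108$. For $p=6$ we have
$c<0$, and therefore $|a_1|=|a_2|<|a_3|=|a_4|<|a_5|$. For $p=-6$ we have
$c>\kappa$, and the only equality is $|a_4|=|a_5|$. This agrees with the
numerical values in \cite[Example 4.10]{TdW}.
\end{exa}

\section{The Topological Structure: Product Coordinates}\label{sec:topology}

We turn to question (B). Choose integers $k,l$ with $kn-ls=1$. The map
\[
  \Phi:\C^*\times\C^*\to T_A, \qquad
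  (c,\lambda) \ \mapsto \ (c^k\lambda^s,\,-c^l\lambda^n),
\]
is a homeomorphism, with inverse
$(p,q)\mapsto\big(p^n(-q)^{-s},\,p^{-l}(-q)^k\big)$. Its first coordinate is thus
the number $c$ of Section \ref{sec:local}, and Theorem \ref{thm:criterion} reads
\begin{equation}\label{eq:product}
  (U_j^A)^c \ = \ \Phi(S_j\times\C^*), \qquad
  U_j^A \ = \ \Phi\big((\C^*\setminus S_j)\times\C^*\big).
\end{equation}
For each $c\in\C^*$, the curve $K_c=\Phi(\{c\}\times S^1)$ is the translate of the
standard knot by $(c^k,-c^l)$, so it is a torus knot $K(n,s)$.

The map $(\lambda,\tau)\mapsto\lambda|\lambda|^{-\tau}$, $\tau\in[0,1]$, is a
deformation retraction of $\C^*$ to $S^1$. Taking products, we see:
\begin{equation}\label{eq:retract}
  \begin{gathered}
  \text{if $X\subseteq\C^*$ deformation retracts to $Y$, then
        $\Phi(X\times\C^*)$}\\
  \text{deformation retracts to $\Phi(Y\times\C^*)$ and to $\Phi(Y\times S^1)$.}
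  \end{gathered}
\end{equation}

\begin{thm}[Theobald, de Wolff]\label{thm:generic}
Let $j\in\{1,\dots,n-1\}\setminus\{t\}$ and $\eps=(-1)^j$. Then $(U_j^A)^c$
deformation retracts to $K_\eps$, and $U_j^A$ deformation retracts to
$K_{-\eps}$. Both curves are torus knots $K(s+t,s)$ on $S^1\times S^1$. In
particular, both sets are path connected and have fundamental group $\Z$.
\end{thm}

\begin{proof}
The ray $S_j$ deformation retracts to its point $\eps$. The slit plane
$\C^*\setminus S_j$ is the homeomorphic image of the convex strip $|\IM w|<\pi$
under $w\mapsto-\eps e^w$, so it deformation retracts to $-\eps$. Apply
\eqref{eq:product} and \eqref{eq:retract}.
\end{proof}

\begin{thm}[Theobald, de Wolff]\label{thm:middle}
The set $(U_t^A)^c$ deformation retracts to $\cV(D)$. Both deformation retract to
a torus knot $K(s+t,s)$, so they are path connected and have fundamental group
$\Z$. The set $U_t^A$ deformation retracts to a two-dimensional torus, so it is
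path connected and $\pi_1(U_t^A)=\Z^2$.
\end{thm}

\begin{proof}
Put $c_0=(-1)^t\kappa$. The equations $f(a)=f'(a)=0$ are equivalent to
$(p,q)=(-\frac nt a^s,\frac st a^n)$. For $a=1$ this point has $c=c_0$, and
varying $a\in\C^*$ multiplies its coordinate $\lambda$ by $a$. Hence
$\cV(D)=\Phi(\{c_0\}\times\C^*)$. The segment $S_t$ deformation retracts to its
endpoint $c_0$. By \eqref{eq:product} and \eqref{eq:retract}, $(U_t^A)^c$
deformation retracts to $\cV(D)$, and both deformation retract to $K_{c_0}$.

The set $\C^*\setminus S_t$ meets every ray from the origin in an interval that
contains the point of norm $2\kappa$. So $(c,\tau)\mapsto c\,(2\kappa/|c|)^\tau$
is a deformation retraction of this set to the circle $2\kappa S^1$. By
\eqref{eq:product} and \eqref{eq:retract}, $U_t^A$ deformation retracts to the
torus $\Phi(2\kappa S^1\times S^1)$.
\end{proof}

\section{Final Remarks}\label{sec:final}

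Formula \eqref{eq:product} determines the sets up to homeomorphism, and not only
up to homotopy. For $j\ne t$ we obtain $U_j^A\cong\R^3\times S^1$ and
$(U_j^A)^c\cong\R^2\times S^1$. For $j=t$ we obtain
$U_t^A\cong\R^2\times S^1\times S^1$ and
$(U_t^A)^c\cong[0,\infty)\times\R\times S^1$, with boundary $\cV(D)$.

One may also allow $p=0$, in which case all roots have the same norm. The
topology of $(U_j^A)^c$ in $\C\times\C^*$ is left undetermined in
\cite[Section 5]{TdW} for $j\ne t$. Replacing $p$ by $(1-\tau)p$ multiplies $c$
by $(1-\tau)^n$. By Theorem \ref{thm:criterion}, this is a deformation retraction
of the enlarged set to $\{0\}\times\C^*$ for every $j$, so the fundamental group
is again $\Z$.

\begin{thebibliography}{99}

\bibitem{BCN}
W.~Barrera, L.~Campa, and J.~P.~Navarrete,
\emph{On the parameter spaces of harmonic trinomial equations},
arXiv:2602.11296 (2026).

\bibitem{BMN}
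W.~Barrera, J.~C.~Maga\~na, and J.~P.~Navarrete,
\emph{Trinomials, torus knots and chains},
Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{BNS}
R.~B{\o}gvad, I.~Ndikubwayo, and B.~Shapiro,
\emph{Generalizing Tran's conjecture},
Electron. J. Math. Anal. Appl. \textbf{8} (2020), no.~2, 346--351.

\bibitem{Bohl}
P.~Bohl, \emph{Zur Theorie der trinomischen Gleichungen},
Math. Ann. \textbf{65} (1908), 556--566.

\bibitem{CFJ}
J.~\v{C}erm\'ak, L.~Fedorkov\'a, and J.~J\'ansk\'y,
\emph{On moduli and arguments of roots of complex trinomials},
Pacific J. Math. \textbf{332} (2024), 39--67.

\bibitem{EL}
A.~Esterov and L.~Lang, \emph{Braid monodromy of univariate fewnomials},
arXiv:2001.01634 (2020).

\bibitem{Manas}
M.~Ma\~nas, \emph{Banded totally positive matrices and positive bidiagonal
factorizations: existence, stability, and Toeplitz orthogonality},
arXiv:2610.08568 (2026).

\bibitem{Marden}
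M.~Marden, \emph{Geometry of polynomials}, second ed.,
Amer. Math. Soc., Providence, RI, 1966.

\bibitem{SS}
P.~Schmidt and F.~Spitzer,
\emph{The Toeplitz matrices of an arbitrary Laurent polynomial},
Math. Scand. \textbf{8} (1960), 15--38.

\bibitem{Szabo}
P.~G.~Szab\'o, \emph{On the roots of the trinomial equation},
Cent. Eur. J. Oper. Res. \textbf{18} (2010), 97--104.

\bibitem{TdW}
T.~Theobald and T.~de Wolff, \emph{Norms of roots of trinomials},
Math. Ann. \textbf{366} (2016), 219--247; arXiv:1411.6552.

\end{thebibliography}

\end{document}
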